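# The Hele-Shaw semi-flow by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alazard and Koch constructed a contractive semi-flow for the Hele-Shaw problem with gravity, acting on all connected open fluid domains whose boundary lies in a strip $|x_N|\le C$. They showed that the interface eventually becomes an analytic graph. We give a short proof of their theorem, carried out directly in the whole space. Existence comes from a monotone iteration. Uniqueness, comparison and $L^1$ stability come together from one explicit superharmonic weight. A quadratic barrier replaces Caffarelli's regularity theorem. The proof gives analyticity for all $t\ge 2C$, as Alazard and Koch conjectured, and this time is optimal.

## 1. Introduction

Consider an infinitely deep incompressible fluid occupying a domain $\mathcal O(t)\subset\mathbb R^N$, $N\ge2$. Under Darcy's law, with gravity equal to $1$, its velocity is $-\nabla(P+x_N)$, where $P$ is the pressure. If $n$ is the outer normal and $V_n$ the normal velocity of the surface, the Hele-Shaw problem reads
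$$
\Delta P=0\ \text{ in }\mathcal O(t),\qquad P=0\ \text{ and }\ V_n=-\partial_n(P+x_N)\ \text{ on }\partial\mathcal O(t).
$$
The main theorem of Alazard and Koch [1, Theorem 2.5] extends this evolution to domains with no regularity, whose topology may change. Our purpose is to prove that theorem by simpler means.

### 1.1. An obstacle problem formulation

We keep the formulation of [1]. The shifted domains $\Omega_t=\mathcal O(t)+te_N$ increase with time. Extend $P$ by zero and put $u(t,x)=\int_0^tP(s,x-se_N)\,ds$. Then
$$
\Omega_t=\{u(t)>0\},\qquad \Delta u(t)=\chi_{\Omega_t}-\chi_{\Omega_0}.
$$
For each $t$ this is an obstacle problem, which serves as the definition of the flow. The difficulty is that its free boundary is not compact.

### 1.2. Study of the obstacle problem

The proof in [1] first develops a variational theory in bounded domains. It then truncates the initial domain, reconnects it by artificial walls, periodizes it and passes to the limit. Uniqueness requires Moser iteration, a Caccioppoli inequality and a decay estimate for a Poisson integral. The subgraph property requires a second iteration, and analyticity rests on Caffarelli's theorem on thick contact sets [7, Theorem 6].

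None of these steps is needed here. They are replaced as follows.

1. A penalized problem is solved on $\mathbb R^N$ by iterating an order-preserving map between two flat profiles.
2. Kato's inequality for the difference of two solutions is tested against one weight (Lemma 3.3). This gives stability, comparison and uniqueness at once. The same lemma gives connectedness and justifies the reflection argument.
3. Above the initial strip, $u$ is strictly decreasing in $x_N$ wherever it is positive. One barrier (Lemma 4.1) turns this into Lipschitz regularity of the interface and, applied at all scales, into $C^{1,\alpha}$ regularity. No blow-up or boundary Harnack inequality is involved.

The only result on free boundaries that we quote is the hodograph theorem of Kinderlehrer and Nirenberg, which is also the last step in [1]. No result of [1] is used.

### 1.3. Background

1. The time integration is due to Baiocchi [4] and Duvaut [10], and to Elliott and Janovský [11] for Hele-Shaw flows. From [1] we take the flat barriers, the addition of solutions that gives the semi-flow law, the use of horizontal reflections, and the passage from sets to graphs.
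2. Deriving $L^1$ contraction from an inequality of Kato's type [14] goes back to Brezis and Strauss [6] and Bénilan, Brezis and Crandall [5]. In bounded domains, this is the computation in [1, Theorem 4.11]. Our weight is a Phragmén–Lindelöf function, and our existence proof is the classical method of sub- and supersolutions.
3. For compactly supported sources, Gustafsson and Sakai [13] showed that the free boundary is an analytic graph outside any half-space containing the source. This is the closest antecedent of Section 4. Lipschitz regularity from monotonicity in one direction goes back to Alt [2], and the quadratic barrier is Caffarelli's (see [7]). Controlling quotients of derivatives is an idea of Athanasopoulos and Caffarelli [3]. Our direct iteration is in the spirit of De Silva and Savin [8].
4. Viscosity solutions provide another approach for graphs; see Dong, Gancedo and Nguyen [9] and Schwab, Tu and Turanova [16]. These works require uniformly continuous initial graphs.

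### 1.4. Notations and classical results

We write $d=N-1$ and $x=(x',x_N)$. Balls are denoted by $B_r$ in $\mathbb R^N$ and by $B'_r$ in $\mathbb R^d$. A *lower half-space* is a set $\{x_N\le k\}$. The constants implicit in $\lesssim$ depend only on $N$.

Besides the strong maximum principle, Hopf's lemma and the interior Harnack inequality, we use the following facts.

**(E1)** If $u$ is locally bounded and $\Delta u\in L^\infty$, then $u\in C^1\cap W^{2,p}_{\rm loc}$ for all $p<\infty$, with local estimates, and $\Delta u=0$ a.e. on $\{u=0\}$ [12, Chapter 9 and Lemma 7.7]. Moreover, Kato's inequality $\Delta u_+\ge\chi_{\{u>0\}}\Delta u$ holds in distributions [14].

**(E2)** There is $K=K(N)\ge1$ such that, if $u\ge0$ and $|\Delta u|\le1$ on $\mathbb R^N$ and $u(y)=0$, then $u(x)\le K|x-y|^2$ and $|\nabla u(x)|\le K|x-y|$. These are the Harnack and gradient estimates for Poisson's equation [12, Chapters 3 and 8].

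**(E3)** Let $0<\alpha<1$. A harmonic function that vanishes continuously on a $C^{1,\alpha}$ (resp. $C^\infty$) portion of the boundary is $C^{1,\alpha}$ (resp. $C^\infty$) up to that portion [12, §8.11 and §6.4].

**(E4)** Let $\Gamma$ be a $C^1$ portion of the boundary of an open set $D$. If $u\in C^2(D\cup\Gamma)$, $\Delta u=1$ in $D$ and $u=|\nabla u|=0$ on $\Gamma$, then $\Gamma$ is real analytic [15].

## 2. Main results

### 2.1. The equations

When $\mathcal O(t)=\{x_N<h(t,x')\}$, the problem becomes
$$
\partial_th+G(h)h=0,\qquad G(h)h=\sqrt{1+|\nabla h|^2}\;\partial_n\phi|_{x_N=h},\tag{2.1}
$$
where $\phi(t)$ is the bounded harmonic function in $\mathcal O(t)$ with boundary values $h(t)$. A *classical solution* is a function
$$
h\in C([0,T];L^\infty(\mathbb R^d))\cap C^\infty((0,T]\times\mathbb R^d)
$$
with $h(0)$ continuous that satisfies (2.1) for $t>0$. By Sobolev embedding, this includes the $H^s$ solutions, $s>1+d/2$, of [1, Theorem 2.1], on every interval $[0,T]$.

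### 2.2. General initial data

The main theorem of [1] refers to the flow of graphs in [1, Theorem 2.3], so we prove that result too. Let $\mathcal B$ be the set of bounded lower semicontinuous functions on $\mathbb R^d$.

**Theorem 2.1.** *There is a semi-flow $\Psi:[0,\infty)\times\mathcal B\to\mathcal B$ with the following properties, where $h(t)=\Psi(t,h_0)$ and $\tilde h(t)=\Psi(t,\tilde h_0)$.*

1. *Every classical solution is an orbit of $\Psi$.*
2. *If $h_0\le\tilde h_0$, then $h(t)\le\tilde h(t)$. For arbitrary data, $\|h(t)-\tilde h(t)\|_{L^p}\le\|h_0-\tilde h_0\|_{L^p}$ for $1\le p\le\infty$.*
3. *The function $h(t)+t$ is nondecreasing in $t$. For $s<t$ and every ball of radius $R>\|h_0\|_{L^\infty}$,*
$$
\Big|\int_{B'_R}(h(t)-h(s))\,dx'\Big|\lesssim (t-s)\|h_0\|_{L^\infty}^{1/2}R^{d-1/2}.
$$
4. *Every modulus of continuity of $h_0$ is one of $h(t)$. If $h_0$ is uniformly continuous, then $h$ is continuous on $[0,\infty)\times\mathbb R^d$.*

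### 2.3. General fluid domains

For $C>0$, let $\mathcal U_C$ be the family of connected open sets $\mathcal O$ such that
$$
\{x_N<-C\}\subset\mathcal O\subset\{x_N<C\},
$$
and let $\mathcal U=\bigcup_C\mathcal U_C$.

**Theorem 2.2.** *There is a map $\Phi:[0,\infty)\times\mathcal U\to\mathcal U$, preserving each $\mathcal U_C$, with the following properties. In (4)–(6), $\mathcal O\in\mathcal U_C$ and $\Omega_t=\Phi(t,\mathcal O)+te_N$.*

1. *(Semi-flow) $\Phi(0,\mathcal O)=\mathcal O$ and $\Phi(t,\Phi(s,\mathcal O))=\Phi(t+s,\mathcal O)$.*
2. *(Consistency) $\Phi(t,\{x_N<h_0\})=\{x_N<\Psi(t,h_0)\}$ for $h_0\in\mathcal B$.*
3. *(Monotone contraction) $\Phi(t,\cdot)$ preserves inclusions, and*
$$
|\Phi(t,\mathcal O_1)\setminus\Phi(t,\mathcal O_2)|\le|\mathcal O_1\setminus\mathcal O_2|.
$$
*Hence the same inequality holds for symmetric differences.*
4. *(Time regularity) If $0\le s\le t$, then $\Omega_s\subset\Omega_t$ and, for every ball of radius $R\ge C$,*
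$$
\Big|\,|(\Omega_t\setminus\Omega_s)\cap(B'_R\times\mathbb R)|-(t-s)|B'_R|\,\Big|\lesssim (t-s)\,C^{1/2}R^{d-1/2}.\tag{2.2}
$$
5. *(Eventual subgraph) For $t>0$, there is a real analytic function $f>C$ on the open set $Y_t=\{x':(x',C)\in\Omega_t\}$ such that*
$$
\Omega_t\cap\{x_N\ge C\}=\{x:\ x'\in Y_t,\ C\le x_N<f(x')\}.\tag{2.3}
$$
6. *(Eventual regularity) For $t\ge2C$, $\Phi(t,\mathcal O)$ is the subgraph of a real analytic function on $\mathbb R^d$.*

**Remark 2.3.** (i) In [1], the bound in (2.2) has the larger factor $C^{2/5}R^{d-2/5}$, and the function in (5) is only lower semicontinuous. Part (6) is obtained there for $t\ge\kappa C$ with an unspecified $\kappa$, and $\kappa=2$ is conjectured.

(ii) Part (5) is announced in [1] as a statement outside the initial strip, but the formula displayed there omits the restriction $x_N\ge C$. The restriction is necessary; see Remark 4.2.

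(iii) Global existence in $H^s$ and the waiting time [1, Theorems 2.1 and 2.6] are separate results. We neither use nor reprove them.

## 3. The obstacle problem with initial interface in a strip

### 3.1. Main result

The fluid at rest corresponds to
$$
V_t(x)=\int_0^t(s-x_N)_+\,ds.
$$
This function is $t$-Lipschitz, is positive exactly on $\{x_N<t\}$, equals $t^2/2-tx_N$ for $x_N\le0$, and satisfies $\Delta V_t=\chi_{\{0<x_N<t\}}$. We put
$$
V^-(x)=V_t(x+Ce_N),\qquad V^+(x)=V_t(x-Ce_N),
$$
so that $V^-\le V^+$.

**Definition 3.1.** Let $\mathcal O\in\mathcal U$ and $t>0$. A *solution with data $(t,\mathcal O)$* is a continuous function $u\ge0$ on $\mathbb R^N$ such that $\Delta u=\chi_{\{u>0\}\setminus\mathcal O}$ in distributions, and such that $u-V_t$ is bounded and vanishes for large $x_N$.

This notion is invariant under all translations. By (E1), solutions are $C^1$, so $\nabla u=0$ wherever $u=0$.

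**Theorem 3.2.** *Let $\mathcal O\in\mathcal U_C$. For every $t>0$ there is a unique solution $u(t)$ with data $(t,\mathcal O)$. Put $\Omega_t=\{u(t)>0\}$ and $\Omega_0=\mathcal O$.*

1. *We have $V^-\le u(t)\le V^+$. The set $\Omega_t$ is connected and contains $\mathcal O$.*
2. *For two initial domains, $|\Omega^1_t\setminus\Omega^2_t|\le|\mathcal O_1\setminus\mathcal O_2|$. If $\mathcal O_1\subset\mathcal O_2$, then $u^1(t)\le u^2(t)$.*
3. *For $s,t>0$, the solution with data $(t,\Omega_s)$ is $u(s+t)-u(s)$, and its positivity set is $\Omega_{s+t}$.*
4. *The estimate (2.2) holds.*
5. *The function $u(t)$ is nonincreasing in $x_N$ on $\{x_N\ge C\}$.*

### 3.2. A weighted estimate

**Lemma 3.3.** *Let $w\ge0$ be bounded and continuous on $\mathbb R^N$, and let $E,F$ be measurable sets. Assume that $E$, $F$ and $\operatorname{supp}w$ lie in a lower half-space, and that*
$$
\Delta w\ge\chi_E-\chi_F\quad\text{in }\mathcal D'(\mathbb R^N).
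$$
*Then $|E|\le|F|$. If $|F|=0$, then $w=0$.*

*Proof.* We may assume that $|F|<\infty$ and that the half-space is $\Pi=\{x_N\le0\}$. With $y=e_N-x$, define
$$
\theta(x)=y_N\,|y|^{\frac12-N}.
$$
Since $\Delta(y_N|y|^{-a})=a(a-N)\,y_N|y|^{-a-2}$, we have on $\Pi$
$$
\Delta\theta<0,\qquad 0<\theta\le|y|^{\frac32-N}\le1=\theta(0),\qquad|\nabla\theta|\lesssim|y|^{\frac12-N}.
$$
Set $\theta_\varepsilon(x)=\theta(\varepsilon x)$ and $\eta_\rho(x)=\eta(x/\rho)$, where $\eta\in C_c^\infty(B_2;[0,1])$ equals $1$ on $B_1$. Test the inequality with a nonnegative test function equal to $\eta_\rho\theta_\varepsilon$ near $\Pi$.

For fixed $\varepsilon$, the terms of $\Delta(\eta_\rho\theta_\varepsilon)$ containing a derivative of $\eta_\rho$ are $O(\rho^{-N-1/2})$ and are supported in $B_{2\rho}$. As $w$ is bounded,
$$
\int_\Pi\eta_\rho\,w\,|\Delta\theta_\varepsilon|+\int_E\eta_\rho\,\theta_\varepsilon\le|F|+O(\rho^{-1/2}).
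$$
Let $\rho\to\infty$. Fatou's lemma gives
$$
\int_\Pi w\,|\Delta\theta_\varepsilon|+\int_E\theta_\varepsilon\le|F|.
$$
If $|F|=0$, the first term forces $w=0$. Since $\theta_\varepsilon\to1$ pointwise as $\varepsilon\to0$, the second gives $|E|\le|F|$. ∎

A special case is the classical maximum principle in a half-space.

**Corollary 3.4.** *Let $W$ be an open subset of a lower half-space. Let $w\in C(\overline W)$ be bounded above, nonpositive on $\partial W$, and subharmonic in $W\cap\{w>0\}$. Then $w\le0$.*

*Proof.* The function $w_+\chi_W$ is continuous and satisfies the sub-mean value inequality on small balls around every point. It is therefore subharmonic, and Lemma 3.3 applies with $E=F=\emptyset$. ∎

### 3.3. Proof of the theorem

**First step: existence.** Let $A=\mathbb R^N\setminus\mathcal O$ and $\varepsilon>0$. The penalized equation
$$
\Delta u=\min(u/\varepsilon,\chi_A)\tag{3.1}
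$$
can be written as
$$
u=Tu,\qquad Tu=(1-\varepsilon\Delta)^{-1}(u-\varepsilon\chi_A)_+.
$$
The resolvent is the convolution with a positive, integrable, exponentially decaying kernel. Hence $T$ acts on functions of at most linear growth and preserves order.

Since $\{x_N\ge C\}\subset A\subset\{x_N\ge-C\}$, we have almost everywhere
$$
\Delta V^-\ge\min(V^-/\varepsilon,\chi_A),\qquad
\Delta(V^++\varepsilon)\le\chi_A=\min\big((V^++\varepsilon)/\varepsilon,\chi_A\big).
$$
Thus $V^-\le TV^-$ and $T(V^++\varepsilon)\le V^++\varepsilon$. By monotone convergence, the iterates $T^nV^-$ increase to a solution $u_\varepsilon$ of (3.1) with $V^-\le u_\varepsilon\le V^++\varepsilon$.

As $0\le\Delta u_\varepsilon\le1$, (E1) provides a sequence $\varepsilon\to0$ along which $u_\varepsilon$ converges locally uniformly. The limit $u$ satisfies $V^-\le u\le V^+$ and $0\le\Delta u\le1$. On each compact subset of $\{u>0\}$ we eventually have $u_\varepsilon\ge\varepsilon$, so $\Delta u=\chi_A$ in $\{u>0\}$. By (E1), $\Delta u=0$ a.e. on $\{u=0\}$. Therefore $u$ is a solution.

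**Second step: the positivity set.** Let $u$ be any solution and $\Omega=\{u>0\}$. In the connected set $\mathcal O$, the function $u$ is harmonic, nonnegative, and positive far below. Hence $\mathcal O\subset\Omega$ and
$$
\Delta u=\chi_\Omega-\chi_{\mathcal O}.\tag{3.2}
$$
A component of $\Omega$ not containing $\mathcal O$ would lie in a horizontal strip. There $u$ would be bounded, subharmonic and zero on the boundary, contradicting Corollary 3.4. So $\Omega$ is connected.

**Third step: stability, comparison and uniqueness.** Let $u^1,u^2$ be solutions with data $(t,\mathcal O_1)$ and $(t,\mathcal O_2)$, and with positivity sets $\Omega^1,\Omega^2$. Put
$$
w=u^1-u^2,\qquad E=\Omega^1\setminus\Omega^2,\qquad F=\mathcal O_1\setminus\mathcal O_2.
$$
The function $w$ is bounded and vanishes for large $x_N$. Since $E\subset\{w>0\}\subset\Omega^1$, Kato's inequality and (3.2) give
$$
\Delta w_+\ge\chi_{\{w>0\}}(\chi_{\Omega^1}-\chi_{\Omega^2})-\chi_{\{w>0\}}(\chi_{\mathcal O_1}-\chi_{\mathcal O_2})\ge\chi_E-\chi_F.
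$$
By Lemma 3.3, $|E|\le|F|$, and $u^1\le u^2$ if $\mathcal O_1\subset\mathcal O_2$. Taking $\mathcal O_1=\mathcal O_2$ gives uniqueness. Parts (1) and (2) are proved.

**Fourth step: the semi-flow property.** Let $\tilde u$ be the solution with data $(t,\Omega_s)$, and let $\tilde\Omega\supset\Omega_s$ be its positivity set. The sum $u(s)+\tilde u$ is positive exactly on $\tilde\Omega$. By (3.2), its Laplacian is $\chi_{\tilde\Omega}-\chi_{\mathcal O}$. Moreover $V_s+V_t-V_{s+t}$ is bounded and vanishes for large $x_N$. Uniqueness gives $u(s)+\tilde u=u(s+t)$, which proves (3).

We now define
$$
\Phi(t,\mathcal O)=\Omega_t-te_N.
$$
By (1), $\Omega_t$ is connected and $\{x_N<t-C\}\subset\Omega_t\subset\{x_N<t+C\}$, so $\Phi$ preserves $\mathcal U_C$. It commutes with translations. Hence Theorem 2.2 (1) and (3) hold, and $\Omega_t$ increases with $t$.

**Fifth step: time regularity.** The quantity inside the outer absolute value in (2.2) is additive with respect to the time interval. As $\Phi$ is a semi-flow on $\mathcal U_C$, it suffices to treat $s=0$ and $0<t\le C$. Then $w=u(t)-V_t$ satisfies
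$$
|w|\le Ct,\qquad \Delta w=\chi_{\Omega_t\setminus\mathcal O}-\chi_{\{0<x_N<t\}},
$$
and both sets on the right lie in $\{|x_N|\le2C\}$.

Let $\rho=\sqrt{CR}\in[C,R]$. Using concentric balls, choose smooth functions $\eta_\pm(x')$ and $\zeta(x_N)$, with second derivatives $\lesssim\rho^{-2}$, such that
$$
\chi_{B'_{R-\rho/2}}\le\eta_-\le\chi_{B'_R}\le\eta_+\le\chi_{B'_{R+\rho}},\qquad
\chi_{[-2\rho,2\rho]}\le\zeta\le\chi_{[-3\rho,3\rho]}.
$$
Testing with $\eta_\pm\zeta$ gives
$$
\Big|\int_{\Omega_t\setminus\mathcal O}\eta_\pm\,dx-t\int_{\mathbb R^d}\eta_\pm\,dx'\Big|
=\Big|\int w\,\Delta(\eta_\pm\zeta)\,dx\Big|\lesssim\frac{CtR^d}{\rho}=t\rho R^{d-1}.
$$
Also $\big|\int\eta_\pm\,dx'-|B'_R|\big|\lesssim\rho R^{d-1}$. The volume in (2.2) lies between the two integrals over $\Omega_t\setminus\mathcal O$, and $\rho R^{d-1}=C^{1/2}R^{d-1/2}$. This proves (4), and with it Theorem 2.2 (4).

**Sixth step: monotonicity above the strip.** Write $u=u(t)$, let $k\ge C$, and consider
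$$
w(x)=u(x',2k-x_N)-u(x)\qquad\text{on }\{x_N\le k\}.
$$
This function is bounded above and vanishes for $x_N=k$. Where $w>0$, the reflected point belongs to $\Omega_t\cap\{x_N>C\}$, so $\Delta w=1-\Delta u\ge0$. Corollary 3.4 gives $w\le0$. For $C\le a<b$, the choice $k=(a+b)/2$ yields $u(x',b)\le u(x',a)$. ∎

**Remark 3.5.** These are the variational solutions of [1, Theorem 5.4], that is, the local minimizers of $\int(\frac12|\nabla u|^2+\chi_Au_+)$ lying between $V^-$ and $V^+$. Our solution is such a minimizer by convexity, since $\chi_A(w_+-u)\ge(w-u)\Delta u$ a.e. for every competitor $w$. Conversely, comparing a minimizer $u$ with $u\pm\varepsilon\psi$, for test functions $\psi$, gives $|\Delta u|\le1$. Then (E1) and the first variation in $\{u>0\}$ show that it satisfies Definition 3.1. Thus $\Phi$ is the semi-flow of [1].

### 3.4. Consequences for the graph case

We prove Theorem 2.1 and Theorem 2.2 (2). A set $\mathcal O\in\mathcal U$ is the subgraph of an element of $\mathcal B$ if and only if $\mathcal O-ae_N\subset\mathcal O$ for all $a\ge0$. This property is preserved by $\Phi$, which respects inclusions and translations. The identity in Theorem 2.2 (2) therefore defines a semi-flow $\Psi$ on $\mathcal B$. It preserves order, and it commutes with translations and with the addition of constants.

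**Contraction and continuity.** These facts give the $L^\infty$ contraction. Applied to $h_0$ and its translates, that contraction shows that moduli of continuity are preserved. Next, Theorem 2.2 (3) gives, for all $a\ge0$,
$$
\int(h(t)-\tilde h(t)-a)_+\,dx'\le\int(h_0-\tilde h_0-a)_+\,dx'.
$$
For $p=1$, take $a=0$. For $1<p<\infty$, integrate in $a$ using
$$
y_+^p=p(p-1)\int_0^\infty a^{p-2}(y-a)_+\,da.
$$
Exchanging the two data and adding proves (2).

Part (3) is Theorem 2.2 (4) with $C=\|h_0\|_{L^\infty}$; if $h_0=0$, then $h=0$. In particular $t\mapsto h(t)$ is continuous in $L^1_{\rm loc}$. When $h_0$ is uniformly continuous, the functions $h(t)$ are uniformly bounded and equicontinuous. By the Arzelà–Ascoli theorem, the continuity in time is then locally uniform in $x'$. This proves (4).

**Classical solutions.** Let $h$ be a classical solution and $m=\sup|h|$. Put $f=h+t$ and $D_t=\{x_N<f(t,x')\}$. For $t>0$, define
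$$
p(t,x)=\phi(t,x-te_N)+t-x_N\ \text{ in }D_t,\qquad p(t,x)=0\ \text{ elsewhere}.
$$
Then $p(t)$ is continuous, harmonic in $D_t$, and smooth up to $\partial D_t$ by (E3). Corollary 3.4 gives $|\phi|\le m$ and $p\ge0$. Hence $|p-(t-x_N)_+|\le m$ everywhere, and $p(t)>0$ in $D_t$. Equation (2.1) becomes
$$
\partial_tf=-\sqrt{1+|\nabla f|^2}\;\partial_np\ge0,
$$
so $D_t$ increases with $t$. If $\delta=\|f(t)-f(s)\|_{L^\infty}$, Corollary 3.4 also gives
$$
p(s,x+\delta e_N)\le p(t,x)\le p(s,x-\delta e_N),
$$
so $p$ is continuous in time.

Consequently $u=\int_0^tp(s)\,ds$ is continuous, its positivity set is $\bigcup_{s<t}D_s=D_t$, and $|u-V_t|\le mt$. For $\psi\in C_c^\infty(\mathbb R^N)$, Green's formula gives
$$
\int p(s)\,\Delta\psi\,dx=-\int_{\partial D_s}\psi\,\partial_np\,d\sigma=\int\psi(x',f)\,\partial_sf\,dx'=\frac{d}{ds}\int_{D_s}\psi\,dx.
$$
Integrating in $s$, we obtain $\Delta u=\chi_{D_t\setminus D_0}$. So $u$ is the solution with data $(t,D_0)$, which proves (1). ∎

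## 4. Eventual regularity

It remains to prove Theorem 2.2 (5) and (6). Fix $\mathcal O\in\mathcal U_C$ and $t>0$, and write $u=u(t)$. By Theorem 3.2 (5), the identity (2.3) holds with a function $f:Y_t\to(C,C+t]$. This function is lower semicontinuous because $\Omega_t$ is open. Let $\Gamma$ be its graph, and set
$$
D=\Omega_t\cap\{x_N>C\},\qquad v=-\partial_Nu,\qquad\delta(x)=\operatorname{dist}(x,\{u=0\}).
$$
In $D$ we have $\Delta u=1$, so the derivatives of $u$ are harmonic there.

We claim that $v>0$ in $D$. We know that $v\ge0$. If $v(x)=0$ for some $x\in D$, the strong maximum principle makes $v$ vanish on the vertical segment from $x$ to $\Gamma$. Then $u(x)=0$, a contradiction.

### 4.1. A barrier argument

Let $z\in\Gamma$ and $r>0$ satisfy $\overline{B_{2r}(z)}\subset\{x_N>C\}$. With $K$ as in (E2), consider the compact subset of $D$ given by
$$
S=S(z,r)=\Big\{x\in\overline{B_{2r}(z)}:\ \delta(x)\ge\frac{r}{6NK}\Big\}.
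$$

**Lemma 4.1.** *(i) Let $q=\nu\cdot\nabla u$ with $\nu\in\mathbb R^N$. If $q\ge0$ in $B_{2r}(z)$ and $q\ge6Kr$ on $S$, then $q\ge|\nabla u|$ in $B_r(z)$.*

*(ii) There is a point of $S$ at which $|\nabla u|\ge r/(6N)$.*

*Proof.* Put $g=u+r|\nabla u|$. We first show that, for any $q=\nu\cdot\nabla u$,
$$
rq\ge g-\frac{r^2}{2N}\ \text{ in }B_{2r}(z)\quad\Longrightarrow\quad rq\ge g\ \text{ in }B_r(z).\tag{4.1}
$$
Both $q$ and $g$ vanish where $u=0$, so consider $y\in D\cap B_r(z)$. Since $|\nabla u|$ is subharmonic in $D$, the function
$$
rq-g+\frac{|x-y|^2}{2N}
$$
is superharmonic in $D\cap B_r(y)$. It is nonnegative on the boundary of this set, hence at $y$. This proves (4.1).

(i) In $B_{2r}(z)$ we have $\delta\le2r$, so (E2) gives $g\le3Kr\delta$. Thus $g\le6Kr^2$ on $S$, and $g\le r^2/(2N)$ on the rest of the ball. So (4.1) applies.

(ii) By (E2), $|\nabla u|<r/(6N)$ in $B_{2r}(z)\setminus S$. If this also held on $S$, then $u(z)=0$ would give $g\le r^2/(2N)$ in $B_{2r}(z)$. By (4.1) with $q=0$, $u$ would vanish in $B_r(z)$. But $u>0$ just below $z$. ∎

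### 4.2. Analyticity above the strip

We prove Theorem 2.2 (5). Fix $x_0\in\Gamma$.

**First step: Lipschitz regularity.** For a fixed small $r$, the function $v$ has a positive minimum on $S(x_0,r)$. Lemma 4.1 (i) therefore applies to $q=Mv$ for some large $M\ge1$, and
$$
|\nabla u|\le Mv\quad\text{near }x_0.\tag{4.2}
$$
Thus $u$ is nonincreasing near $x_0$ in all directions $(\xi,M|\xi|)$, $\xi\in\mathbb R^d$. It follows that
$$
f(z'+\xi)\le f(z')+M|\xi|
$$
for $z\in\Gamma$ close to $x_0$ and $\xi$ small. Taking $z=x_0$ shows that $f$, being lower semicontinuous, is continuous at $x_0'$. The inequality then holds for all $z'$ near $x_0'$, so $f$ is $M$-Lipschitz there.

**Second step: $C^{1,\alpha}$ regularity.** Put $L=2M+6$. Take $z\in\Gamma$ close to $x_0$ and $r$ small, so that $B_{Lr}(z)\subset\{x_N>C\}$ and the conclusions of the first step hold in this ball.

Two points of $S=S(z,r)$ can be joined by descending to the height $z_N-(2M+2)r$, moving horizontally, and ascending. This path has length at most $2Lr$. As $f$ is $M$-Lipschitz, the path stays at distance at least $c(N,M)\,r$ from the complement of $D\cap B_{Lr}(z)$. The interior Harnack inequality thus gives $H=H(N,M)\ge1$ such that
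$$
\max_Sq\le H\min_Sq\tag{4.3}
$$
for every nonnegative harmonic function $q$ in $D\cap B_{Lr}(z)$.

Fix $j\le d$. Let $a$ and $b$ be the infimum and supremum of $\partial_ju/v$ on $D\cap B_{Lr}(z)$; they lie in $[-M,M]$. The directional derivatives
$$
\partial_ju-av\qquad\text{and}\qquad bv-\partial_ju
$$
are nonnegative in $B_{Lr}(z)$, and their sum is $(b-a)v$. By Lemma 4.1 (ii) and (4.2), one of them is at least $(b-a)r/(12NM)$ at some point of $S$. By (4.3), it is at least $(b-a)r/(12NMH)$ on all of $S$. By Lemma 4.1 (i), applied to a multiple of it, it is at least $\gamma(b-a)v$ in $B_r(z)$, where $\gamma=1/(72NMHK)$. In either case,
$$
\operatorname*{osc}_{D\cap B_r(z)}\frac{\partial_ju}{v}\le(1-\gamma)\operatorname*{osc}_{D\cap B_{Lr}(z)}\frac{\partial_ju}{v}.
$$
By iteration, the left side is $O(r^\alpha)$ for some $\alpha\in(0,1)$, uniformly for $z\in\Gamma$ near $x_0$.

Since $v>0$, for small $\lambda>0$ the level set $D\cap\{u=\lambda\}$ is, over a fixed neighborhood of $x_0'$, the graph of a smooth function $f_\lambda$. On this graph $\partial_jf_\lambda=\partial_ju/v$. By Dini's theorem, $f_\lambda\uparrow f$ uniformly near $x_0'$ as $\lambda\downarrow0$. For $\lambda$ small, the graph of $f_\lambda$ over $B'_{r/(M+2)}(z')$ therefore lies in $D\cap B_r(z)$. Passing to the weak limit, we find that $\partial_jf$ has essential oscillation $O(r^\alpha)$ on $B'_{r/(M+2)}(z')$. Hence $f\in C^{1,\alpha}$ near $x_0'$.

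**Third step: analyticity.** The first derivatives of $u$ are harmonic in $D$ and vanish continuously on $\Gamma$. By (E3), $u$ is $C^2$ up to $\Gamma$ near $x_0$. By (E4), $\Gamma$ is analytic there. Its tangent planes are not vertical, so $f$ is analytic near $x_0'$. ∎

### 4.3. The optimal time

We prove Theorem 2.2 (6). Let $t\ge2C$, so that $\Omega_t\supset\{x_N<t-C\}\supset\{x_N<C\}$. If $u>0$ on the hyperplane $\{x_N=C\}$, then $Y_t=\mathbb R^d$ and (5) gives the conclusion.

Otherwise $t=2C$ and $u(y)=0$ for some $y$ with $y_N=C$. In $\{x_N<C\}$, the function $w=u-V^-$ is nonnegative and satisfies
$$
\Delta w=\chi_{\Omega_t\setminus\mathcal O}-\chi_{\{x_N>-C\}}\le0.
$$
Both $w$ and $\nabla w$ vanish at $y$. By Hopf's lemma and the strong maximum principle, $w=0$ in this half-space. Thus $u=0$ on $\{x_N=C\}$, and (2.3) gives $\Omega_t=\{x_N<C\}$, the subgraph of a constant. This completes the proof of Theorem 2.2. ∎

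**Remark 4.2.** (i) The time $2C$ cannot be lowered. Fix $t<2C$ and, for small $\varepsilon>0$, let
$$
\mathcal O=\{x_N<-C\}\cup\{|x'|<\varepsilon,\ x_N<C\}\cup\{|x'|<1,\ C-\varepsilon<x_N<C\}.
$$
Applying Theorem 2.2 (3) to $\mathcal O$ and $\{x_N<-C\}$ gives $|\Omega_t\setminus\{x_N<t-C\}|=O(\varepsilon)$. If $\Omega_t\supset\mathcal O$ were a subgraph, it would contain $B'_1(0)\times(t-C,C)$. This is impossible for small $\varepsilon$.

(ii) The restriction to $x_N\ge C$ in (2.3) is needed. Take $\mathcal O=\{x_N<C\}\setminus\overline{B_{C/2}(0)}$. Since $\nabla u=0$ wherever $u=0$, Hopf's lemma gives $Y_t=\mathbb R^d$ for all $t>0$. But (2.2) shows that the bubble is not yet filled when $t$ is small.

## References

[1] T. Alazard and H. Koch, *The Hele-Shaw semi-flow*, arXiv:2312.13678.

[2] H. W. Alt, *The fluid flow through porous media. Regularity of the free surface*, Manuscripta Math. 21 (1977), 255–272.

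[3] I. Athanasopoulos and L. A. Caffarelli, *A theorem of real analysis and its application to free boundary problems*, Comm. Pure Appl. Math. 38 (1985), 499–502.

[4] C. Baiocchi, *Su un problema di frontiera libera connesso a questioni di idraulica*, Ann. Mat. Pura Appl. (4) 92 (1972), 107–127.

[5] Ph. Bénilan, H. Brezis and M. G. Crandall, *A semilinear equation in $L^1(\mathbb R^N)$*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 523–555.

[6] H. Brezis and W. A. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan 25 (1973), 565–590.

[7] L. A. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998), 383–402.

[8] D. De Silva and O. Savin, *A short proof of boundary Harnack principle*, J. Differential Equations 269 (2020), 2419–2429.

[9] H. Dong, F. Gancedo and H. Q. Nguyen, *Global well-posedness for the one-phase Muskat problem*, Comm. Pure Appl. Math. 76 (2023), 3912–3967.

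[10] G. Duvaut, *Résolution d'un problème de Stefan (fusion d'un bloc de glace à zéro degré)*, C. R. Acad. Sci. Paris Sér. A-B 276 (1973), A1461–A1463.

[11] C. M. Elliott and V. Janovský, *A variational inequality approach to Hele-Shaw flow with a moving boundary*, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981), 93–107.

[12] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[13] B. Gustafsson and M. Sakai, *Properties of some balayage operators, with applications to quadrature domains and moving boundary problems*, Nonlinear Anal. 22 (1994), 1221–1245.

[14] T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972), 135–148.

[15] D. Kinderlehrer and L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373–391.

[16] R. Schwab, S. Tu and O. Turanova, *Well-posedness for viscosity solutions of the one-phase Muskat problem in all dimensions*, arXiv:2404.10972.
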